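\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\bi}{\mathbf i}
\newcommand{\ve}{\varepsilon}
\newcommand{\proofof}[1]{\medskip\noindent\textsc{Proof of #1.}\ }
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large Vanishing relative error for sums of log-elliptical risks\\[2pt]
and the critical correlation window}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
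Kortschak and Hashorva (2013) estimate the probability that a sum of $d$ log-Gaussian risks exceeds $u$ with asymptotically vanishing relative error, provided that the correlations $\sigma_{ij}(u)$ do not approach $1$ too quickly. For log-elliptical risks their relative error is unbounded. We give an explicit estimator with bounded relative error for every radial distribution, and with vanishing relative error for a class containing all the radial distributions they consider. It only requires that $(1-\sigma_{ij}(u))\log u$ has no limit point in $(0,\infty)$. A second estimator needs no condition on the correlations. For log-Gaussian risks it attains vanishing relative error at cost $(\log u)^{O(\log d)}$. Under the randomised exponential time hypothesis, no algorithm covers all correlations at a cost polynomial in $d$ and $\log u$.\\
{\it Key words and phrases}: rare-event simulation; log-elliptical distribution; Asmussen-Kroese estimator; vanishing relative error; union of half-spaces.

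\section{Introduction}
Sums of dependent log-Gaussian and log-elliptical risks are standard models for portfolios in finance and insurance. Their tail probabilities have no closed form and are usually simulated. We work in the model of Kortschak and Hashorva (2013), where the dependence may change with the threshold $u$.

Let $U$ be uniform on the unit sphere of $\R^d$, $d\ge2$. Let $R>0$ be independent of $U$, with distribution function $F$ having an infinite upper endpoint, and write $\Fb=1-F$. Let $\Sigma_u=A_uA_u^\top=(\sigma_{ij}(u))$ be a correlation matrix, possibly singular. For positive constants $\lambda_i,\beta_i$ and $\gamma_u\to\gamma\in(0,\infty)$ put
\[
X_i(u)=\lambda_ie^{\beta_i\gamma_uR(A_uU)_i},\qquad
S(u)=\sum_{i=1}^dX_i(u),\qquad \alpha(u)=\PP(S(u)>u).
\]
The risks are log-Gaussian if $R^2$ is $\chi^2_d$-distributed. An unbiased estimator $Z(u)$ has \emph{bounded relative error} if $\EE Z(u)^2/\alpha(u)^2$ stays bounded as $u\to\infty$, and \emph{vanishing relative error} if this ratio tends to $1$.

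We shall use a geometric form of the problem. Set $t=\log u$, $\beta=\max_i\beta_i$, $J=\{j:\beta_j=\beta\}$ and $\xi=\beta\gamma_uRU$. Let $a_i$ be $\beta_i/\beta$ times the $i$th row of $A_u$. Thus $|a_i|\le1$, with equality exactly for $i\in J$. With
\[
\ell_i(x)=\log\lambda_i+a_i\cdot x,\qquad L(x)=\log\sum_{i=1}^de^{\ell_i(x)},\qquad E=\{x\in\R^d:L(x)>t\}
\]
we have $\alpha(u)=\PP(\xi\in E)$. The function $L$ is convex and $1$-Lipschitz. Assume throughout that $u>\max(1,\sum_i\lambda_i)$. For unit vectors $\theta$ let $\rho(\theta)=\sup\{s:L(s\theta)\le t\}\in(0,\infty]$, and let $r^*=\inf_\theta\rho(\theta)$. Write $\Gb(r)=\PP(\xi_1>r)$ for the probability of a half-space at distance $r$ from the origin. The tangent half-space at a nearest boundary point lies in $E$, so
\begin{equation}\label{eq:low}
\alpha(u)\ge\Gb(r^*).
\end{equation}
The dependence enters through the numbers
\[
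\kappa_{ij}=t(1-a_i\cdot a_j),\qquad i\le d,\ j\in J,
\]
which equal $(1-\sigma_{ij}(u))\log u$ for $i,j\in J$. We call the regime in which one of them has a limit point in $(0,\infty)$ the \emph{critical window}.

Our main result, Theorem \ref{th:S}, gives vanishing relative error outside this window, for log-elliptical as well as log-Gaussian risks, with one sample of a $d$-dimensional vector per replication. Theorem \ref{th:H} removes the condition on the correlations at a higher cost. Theorem \ref{th:ETH} shows that a superpolynomial cost is then unavoidable, under a standard complexity hypothesis.

In the cost of our estimators we count as basic operations arithmetic, $\exp$ and $\log$, drawing a uniform variable, solving the scalar equation for $\rho(\theta)$, evaluating $\Gb$, and drawing $\xi$ conditionally on a half-space. For log-Gaussian risks the last operation needs one truncated and $d-1$ ordinary normal variables.

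Organisation of the paper: Section 2 recalls earlier estimators. Sections 3 and 4 present the two new ones, and Section 5 contains the negative results. The proofs are in Section 6, and two elementary inequalities are in the Appendix.

\section{Known estimators}
Asmussen and Kroese (2006) split $\{S(u)>u\}$ according to the largest summand and integrate this summand out. For correlated log-Gaussian risks, Asmussen et al.\ (2011) obtained vanishing relative error by importance sampling, in a regime where the sum and the maximum have equivalent tails. Botev et al.\ (2019) proposed an estimator for a fixed covariance matrix which performs very well in practice and has relative variance $O(\log u)$.

The modified Asmussen-Kroese estimator $Z_{MAK}(u)$ of Kortschak and Hashorva (2013) picks $j$ with probability $\pi_j$ proportional to $\PP(X_j(u)>u)$. It returns $1/\pi_j$ times the probability of $\{S(u)>u,\ X_j(u)=\max_iX_i(u)\}$ given the component of $\xi$ orthogonal to $a_j$. Their Theorem 3.1 states that it has vanishing relative error for log-Gaussian risks if, for all $c,\ve>0$, all $i\ne j$ in $J$ and all large $u$,
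\begin{equation}\label{eq:KH}
\sigma_{ij}(u)+c\sqrt{\frac{1-\sigma_{ij}(u)^2}{\log u}}\le\frac{\log(\ve e_i^*(u))}{\log u}.
\end{equation}
Here $e_i^*(u)=o(u)$ is a scaling function, which is $O(u/\log u)$ in the log-Gaussian case. So \eqref{eq:KH} forces $\kappa_{ij}\to\infty$, and for log-Gaussian risks even $\kappa_{ij}-\log\log u\to\infty$.

For log-elliptical risks, Rojas-Nandayapa (2008) and Blanchet and Rojas-Nandayapa (2011) proved logarithmic efficiency, that is, $\log\EE Z(u)^2\sim2\log\alpha(u)$. The relative second moment of the Rojas-Nandayapa estimator $\Fb(\rho(U))$ grows, already for log-Gaussian risks, as a power of $\log u$ with exponent linear in $d$. Kortschak and Hashorva (2013, Theorem 4.3) improved this to the order $\log(u\log u/e_j^*(u))$, which still diverges. They assume \eqref{eq:KH}, and among other things that $F$ is in the Gumbel max-domain of attraction (MDA) with a scaling function $\nu\to0$.

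Both estimators below build on the sampling of a union of simple sets, see Karp et al.\ (1989). For unions of half-spaces see Owen et al.\ (2019) and, in the elliptical case, Ahn and Kim (2018). The use of several dominating points goes back to Sadowsky and Bucklew (1990). The difficulty here is that the boundary of $E$ is curved, so that $E$ is a union of infinitely many half-spaces.

\section{A stretched half-space estimator}
The distance from the critical window is measured by
\[
\Delta=\frac1t+\max_{i,j\in J}\min\Bigl(\kappa_{ij},\frac1{\kappa_{ij}}\Bigr),
\]
which tends to $0$ exactly when no $\kappa_{ij}$ has a limit point in $(0,\infty)$. Suppose that $\Delta\le1/4$. On $J$ the numbers $\sqrt{\kappa_{ij}}=\sqrt{t/2}\,|a_i-a_j|$ obey the triangle inequality, and $\kappa_{ij}\le1$ implies $\kappa_{ij}\le1/4$. Hence $\kappa_{ij}\le1$ is an equivalence relation on $J$. Its classes and the singletons $\{i\}$, $i\notin J$, will be called \emph{blocks}. Let $E_B$ be the set of $x\in E$ for which the first index maximising $\ell_i(x)$ belongs to the block $B$. These sets partition $E$.

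For a block $B\subset J$ let $\Omega_B=\{x:\max_{j\in B}\ell_j(x)=\max_i\ell_i(x)\}$, and let $x_B$ be a point of least norm in $\Omega_B\cap\{L\ge t\}$. Put $r_B=|x_B|$, $n_B=x_B/r_B$, $z_{ij}=\ell_j(x_B)-\ell_i(x_B)$ and
\[
\chi_B=\max_{j\in B}\sum_{i=1}^d\frac{|a_i-a_j|^2}{\max(1,z_{ij})^2},\qquad
\delta_B=12\chi_Br_B+6\sqrt{d\chi_B}.
\]
For $B=\{i\}$ with $i\notin J$ put $n_B=a_i/|a_i|$, $r_B=\log(u/(d\lambda_i))/|a_i|$ and $\delta_B=0$. Finally, let $H_B=\{x:n_B\cdot x>r_B\}$ and $\Pi=\sum_B\Gb(r_B)$.

The half-space $H_B$ meets each sphere about the origin in a cap. We enlarge the heights of all these caps by the factor $1+\delta_B$, which turns out to be enough to cover $E_B$. Since the radius is unchanged, the likelihood ratio does not involve $F$. The algorithm is:

\medskip\noindent
A. Choose a block $B$ with probability $\Gb(r_B)/\Pi$.\\
B. Draw $\xi$ conditionally on $H_B$ and write it as $|\xi|(s_0n_B+\sqrt{1-s_0^2}\,V)$, where $V\perp n_B$ is a unit vector.\\
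C. Set $s=1-(1+\delta_B)(1-s_0)$ and $x=|\xi|(sn_B+\sqrt{1-s^2}\,V)$. Return
\begin{equation}\label{eq:ZS}
Z_S(u)=\Pi\,(1+\delta_B)\Bigl(\frac{1-s^2}{1-s_0^2}\Bigr)^{(d-3)/2}\II_{\{x\in E_B\}}.
\end{equation}

Let $\mu=\max_i|\log\lambda_i|$ and $b=\max_{i\notin J}\beta_i/\beta$, with $b=0$ if $J=\{1,\dots,d\}$. The overlap of the half-spaces is controlled by
\[
h=\min\bigl(\{1-b\}\cup\{1-\sigma_{ij}(u):i,j\in J,\ \kappa_{ij}>1\}\bigr),\qquad
\omega=\sup_{y\ge t/(2\beta\gamma_u)}\frac{\Fb((1+h/8)y)}{\Fb(y)}.
\]

\begin{theo}\label{th:S}
There are $c,C>0$, depending only on $\mu$ and $b$, with the following property. If $d^2\Delta\le c$, then for every $F$ the estimator $Z_S(u)$ is unbiased and, almost surely,
\begin{equation}\label{eq:main}
0\le\frac{Z_S(u)}{\alpha(u)}\le(1+Cd^2\Delta)\min(d,\,1+d^2\omega).
\end{equation}
In particular the right-hand side bounds $\EE Z_S(u)^2/\alpha(u)^2$.
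\end{theo}

\begin{cor}\label{co:S}
Suppose that $(1-\sigma_{ij}(u))\log u$ has no limit point in $(0,\infty)$ for any $i,j\in J$.
\begin{itemize}
\item[i)] For every $F$, $Z_S(u)$ has bounded relative error.
\item[ii)] If $\limsup_{y\to\infty}\Fb(y+y_0)/\Fb(y)<1$ for some $y_0>0$, then $Z_S(u)$ has vanishing relative error, and $\operatorname{Var}Z_S(u)/\alpha(u)^2=O(\Delta)$. This covers log-Gaussian risks and every $F$ in the Gumbel MDA with bounded $\nu$.
\item[iii)] If $\liminf_{u\to\infty}h>0$, for instance if $\Sigma_u$ is constant, then $Z_S(u)$ has vanishing relative error whenever $\Fb$ is rapidly varying. This covers the whole Gumbel MDA.
\end{itemize}
\end{cor}

\begin{remark}\label{re:S}
a) Part ii) applies under the hypotheses of both Theorem 3.1 and Theorem 4.3 of Kortschak and Hashorva (2013). It also allows $\kappa_{ij}\to\infty$ arbitrarily slowly, and groups of almost comonotone risks. Proposition \ref{pr:MAK} shows that $Z_{MAK}(u)$ fails in part of this range. Where both estimators have vanishing relative error, we do not claim that ours has the smaller variance.\\
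b) The points $x_B$ are computed once for each $u$. Start from $ta_j$ with $j\in B$ and iterate
\begin{equation}\label{eq:it}
x\mapsto\rho(\theta)\theta,\qquad\theta=\nabla L(x)/|\nabla L(x)|.
\end{equation}
This is a variant of the design point iteration of Hasofer and Lind (1974). By Lemma \ref{le:geo}, each step at least halves the distance to $x_B$. Afterwards a replication costs $O(d^2)$ operations.
\end{remark}

\section{The reinforced half-space estimator}
Inside the critical window several summands share the excess, and the dominating points may be numerous and degenerate. We therefore generate half-spaces at random, by a walk which prefers steps in the direction it has already taken. Put
\[
p_i=\frac{\lambda_i}u,\qquad t_0=-\log\sum_ip_i,\qquad r_0=\min_i\frac{\log(1/p_i)}{|a_i|},\qquad K=\frac{r_0}{t_0}.
\]
Then $t_0\le r^*\le r_0$, and $K\to1$ as $u\to\infty$. For an integer $n\ge1$ define
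\[
\Gamma=(en)^{K\log d},\qquad M=2dn^2\Gamma,\qquad\eta=\frac{\log(2(n+1)\Gamma)}{nt_0}.
\]
For a word $\bi=(i_1,\dots,i_k)$ with letters in $\{1,\dots,d\}$ let $v_\bi=a_{i_1}+\dots+a_{i_k}$, and let $\bi i$ be the word with the letter $i$ appended. Starting from $r_\emptyset=r_0$, define
\[
r_{\bi i}=\min\bigl(r_\bi,\rho(v_{\bi i}/|v_{\bi i}|)\bigr),\qquad
H_\bi=\{x:v_\bi\cdot x>(1-\eta)r_\bi|v_\bi|\},
\]
with $r_{\bi i}=r_\bi$ if $v_{\bi i}=0$. Thus $r^*\le r_\bi\le r_0$, and $H_\bi$ is empty if $v_\bi=0$. A \emph{reinforced step} appends to $\bi$ the letter $i$ with probability proportional to $p_i\exp(r_\bi|v_\bi+a_i|)$.

The random half-space $\mathcal H$ is $H_\bi$ for the following word $\bi$. Choose $(l,k)$ uniformly among the integer pairs with $0\le l\le k<n$. Draw $l$ independent letters with probabilities proportional to $\lambda_i$, make $k-l$ reinforced steps, and append one uniformly distributed letter. The algorithm is:

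\medskip\noindent
A. Draw $\mathcal H$, and draw $x$ from the law of $\xi$ conditioned on $\mathcal H$. Return $0$ if $\mathcal H$ is empty or $x\notin E$.\\
B. Otherwise draw independent copies of $\mathcal H$ until one contains $x$. Let $T$ be their number.\\
C. Return $Z_H(u)=T\,\PP(\xi\in\mathcal H\mid\mathcal H)$, where $\mathcal H$ is the half-space of step A.

\begin{theo}\label{th:H}
Let $F$ and $\Sigma_u$ be arbitrary, and let $n$ be such that $\eta<1$. Then $Z_H(u)$ is unbiased, it uses at most $M+1$ half-spaces on average, and
\begin{equation}\label{eq:H}
\frac{\EE Z_H(u)^2}{\alpha(u)^2}\le2M\,\frac{\Gb((1-\eta)r^*)}{\Gb(r^*)}.
\end{equation}
\end{theo}

\begin{cor}\label{co:H}
Let the risks be log-Gaussian. There is a constant $C$, depending only on $\mu$ and on a lower bound for $\beta\gamma_u$, such that the following holds for $\log u\ge C\log d$, every $\Sigma_u$ and every $\ve\in(0,1)$. For a suitable $n$, an average of independent copies of $Z_H(u)$ has variance at most $\ve^2\alpha(u)^2$ and expected cost at most $\ve^{-2}(\log u)^{C\log d}$.
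\end{cor}

\begin{remark}
a) Taking $\ve=1/\log u$ gives vanishing relative error with no condition on the correlations, at cost $(\log u)^{O(\log d)}$. Averaging the Rojas-Nandayapa estimator needs an exponent linear in $d$.\\
b) The algorithm does not use $r^*$. For any $F$ one can choose $n$ so that $\Gb((1-\eta)r)\le2\Gb(r)$ on the known interval $[t_0,r_0]$.\\
c) Step B is the coverage device of Karp et al.\ (1989). Replacing a convex combination of the $a_i$ by an empirical mean is Maurey's method. The harmonic sum behind $\Gamma$ is analogous to the logarithmic regret of ``follow the leader'' on a ball, see Huang et al.\ (2017).
\end{remark}

\section{Hard examples}
The first example shows that Corollary \ref{co:S} cannot be obtained by a finer analysis of $Z_{MAK}(u)$.

\begin{prop}\label{pr:MAK}
Let the risks be log-Gaussian with $d=2$ and $\lambda_i=\beta_i=\gamma_u=1$. If $1\le\kappa_{12}\le\frac12\log\log u$ for large $u$, then $\EE Z_{MAK}(u)^2/\alpha(u)^2\to\infty$.
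\end{prop}

Ideally one would like to drop the condition on the correlations in Theorem \ref{th:S} and keep its polynomial dependence on $d$. This is ruled out by the randomised form of the exponential time hypothesis of Impagliazzo and Paturi (2001). We use the following statement of it: no randomised algorithm decides 3-SAT on $m$ variables in time $2^{o(m)}$ with error probability at most $1/3$.

\begin{theo}\label{th:ETH}
Consider log-Gaussian risks with $\beta_i\gamma_u=1$, $\lambda_i\in[1/3,3]$ and $d^2\le\log u\le2d^2$, where $\lambda_i$, $\log u$ and the entries of $A_u$ are given to $O(\log d)$ binary digits. Under the above hypothesis, no randomised algorithm running in time $d^{o(\log\log d)}$ approximates $\alpha(u)$ within a factor $2^d$ with probability at least $3/4$ on every such input.
\end{theo}

\begin{remark}
a) By the Chebyshev and Markov inequalities, the hypothesis therefore excludes unbiased estimators whose expected running time and relative variance are both polynomial in $d$ and $\log u$ for all correlation matrices.\\
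b) On these inputs Corollary \ref{co:H} gives the cost $d^{O(\log d)}$. We do not know the right exponent between $\log\log d$ and $\log d$. Also, Theorem \ref{th:ETH} concerns growing $d$; it does not exclude a bounded cost inside the window when $d$ is fixed.
\end{remark}

\section{Proofs}
We begin with the geometric lemma behind Theorem \ref{th:S}. Until the end of the proof of that theorem, $C$ denotes constants depending only on $\mu$ and $b$, and $c$ is chosen small in terms of them. Let $w_i(x)=e^{\ell_i(x)-L(x)}$. The gradient and the Hessian of $L$ at $x$ are the mean and the covariance matrix of the vectors $a_i$ under these weights.

\begin{lem}\label{le:geo}
Let $d^2\Delta\le c$, let $B\subset J$ be a block and let $j\in B$. Then
\begin{itemize}
\item[i)] $t/2\le r_B\le t+\mu$, $\ |n_B-a_j|\le C\sqrt{(\log d)/t}$ and $\delta_B\le Cd\Delta$;
\item[ii)] $H_B\subset E$ and $E_B\subset\{x:n_B\cdot x+\delta_B|x|\ge(1+\delta_B)r_B\}$;
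\item[iii)] each step of \eqref{eq:it}, started from $ta_j$, at least halves the distance to $x_B$.
\end{itemize}
\end{lem}

\begin{proof}
i) We have $t\ge1/\Delta\ge d^2/c$ and, for $j\in B$,
\begin{equation}\label{eq:kap}
|a_i-a_j|^2\le\frac{2\kappa_{ij}}t,\qquad
\kappa_{ij}\le\Delta\quad(i\in B),\qquad
\kappa_{ij}\ge\frac{1-b}\Delta\quad(i\notin B).
\end{equation}
At the point $(t-\log\lambda_j)a_j$ we have $\ell_j=t$, while $\ell_i\le t+2\mu-\kappa_{ij}/2<t$ for $i\notin B$. Hence $x_B$ exists and $r_B\le t+\mu$. Conversely, some $k\in B$ has $\ell_k(x_B)\ge t-\log d$. So $r_B\ge a_k\cdot x_B\ge t-\mu-\log d\ge t/2$, and
\[
|x_B-ta_k|^2\le(t+\mu)^2-2t(t-\mu-\log d)+t^2\le Ct\log d.
\]
By \eqref{eq:kap} the last bound holds for every $j\in B$ in place of $k$. This gives the bound on $|n_B-a_j|$.

Let $\mathcal N$ be the closed ball about $x_B$ of radius $\max_{j\in B}|x_B-ta_j|$. For $x\in\mathcal N$, $j\in B$ and $i\notin B$,
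\begin{equation}\label{eq:gap}
\ell_j(x)-\ell_i(x)=\log\frac{\lambda_j}{\lambda_i}+\kappa_{ij}+(a_j-a_i)\cdot(x-ta_j)
\ge\kappa_{ij}-2\mu-C\sqrt{\kappa_{ij}\log d}\ge\frac{\kappa_{ij}}2.
\end{equation}
So each term of $\chi_B$ is at most $2\Delta/t$ if $i\in B$, and at most $8/(t\kappa_{ij})$ otherwise. Therefore $\chi_B\le Cd\Delta/t$. As $1/t\le\Delta$, we get $\delta_B\le Cd\Delta$.

ii) By \eqref{eq:kap} and \eqref{eq:gap}, for $x\in\mathcal N$,
\[
\sum_iw_i(x)|a_i-a_j|^2\le\frac2t\Bigl(\Delta+\sum_{i\notin B}\kappa_{ij}e^{-\kappa_{ij}/2}\Bigr)\le\frac{Cd\Delta}t.
\]
Consequently,
\begin{equation}\label{eq:hess}
|\nabla L(x)|\ge1/2,\qquad\|\nabla^2L(x)\|\le Cd\Delta/t\qquad(x\in\mathcal N).
\end{equation}
By \eqref{eq:gap}, $x_B$ is an interior point of $\Omega_B$, so it locally minimises the norm on $\{L\ge t\}$. Hence $L(x_B)=t$ and $\nabla L(x_B)=gn_B$ with $g\ge1/2$. Convexity gives $H_B\subset E$.

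Now let $x\in E_B$, and let $j\in B$ maximise $\ell_j(x)$. Write $v=x-x_B$, $w_i=w_i(x_B)$ and $s_i=(a_i-a_j)\cdot v$. Then $s_i\le z_{ij}$ and $w_i\le\min(1,e^{-z_{ij}})$. The numbers $q_i=|s_i|/\max(1,z_{ij})$ satisfy $\sum_iq_i^2\le\chi_B|v|^2$. Lemma \ref{le:A1} and the Cauchy-Schwarz inequality give
\begin{align*}
D:=L(x)-t-gn_B\cdot v&=\log\sum_iw_ie^{s_i}-\sum_iw_is_i\\
&\le\sum_iw_i(e^{s_i}-1-s_i)\le\min\bigl(\chi_B|v|^2,\sqrt{d\chi_B}\,|v|\bigr).
\end{align*}
Put $y=r_B-n_B\cdot x$. We must show that $y\le\delta_B(|x|-r_B)$. Since $|x|\ge r_B$ by the choice of $x_B$, we may assume $y>0$. Then $L(x)>t$ gives $y/2\le gy<D$.

If $|x|\le2r_B$, we use $|v|^2=|x|^2-r_B^2+2r_By$ and $\chi_Br_B\le1/8$ to get
\[
y/2\le3\chi_Br_B(|x|-r_B)+y/4,\qquad\text{so}\qquad y\le12\chi_Br_B(|x|-r_B).
\]
If $|x|>2r_B$, then $|v|\le3(|x|-r_B)$, so $y\le6\sqrt{d\chi_B}\,(|x|-r_B)$.

iii) Let $x\in\mathcal N$ and let $\theta$ be as in \eqref{eq:it}. By \eqref{eq:hess}, $|\theta-n_B|\le Cd\Delta|x-x_B|/t\le1/2$. Since $H_B\subset E$, it follows that $\rho=\rho(\theta)\le2r_B$. The function $s\mapsto L(s\theta)$ is convex, equals $t$ at $\rho$, and is at most $t/2$ at $0$. Hence
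\[
\frac t{2\rho}\,|\rho-r_B|\le|L(r_B\theta)-t|\le r_B|\theta-n_B|.
\]
Thus $|\rho\theta-x_B|\le Ct|\theta-n_B|\le|x-x_B|/2$. As $ta_j\in\mathcal N$, all iterates stay in $\mathcal N$.
\end{proof}

\proofof{Theorem \ref{th:S}}
We may assume that all $\delta_B\le1/2$. The second inclusion of Lemma \ref{le:geo} ii) also holds for $B=\{i\}$, $i\notin J$, because $\ell_i>t-\log d$ on $E_B$.

Under the unconditioned law of $\xi$, the variables $|\xi|$, $V$ and $s_0$ of step B are independent, and $s_0$ has a density $f(s_0)$ proportional to $(1-s_0^2)^{(d-3)/2}$ on $(-1,1)$. The weight in \eqref{eq:ZS} is $\Pi W$, where $W=(f(s)/f(s_0))\,ds/ds_0$. Moreover, $|\xi|s_0>r_B$ is equivalent to $|\xi|(s+\delta_B)>(1+\delta_B)r_B$. Substituting $s$ for $s_0$ therefore gives
\[
\EE Z_S(u)=\sum_B\PP\bigl(\xi\in E_B,\ n_B\cdot\xi+\delta_B|\xi|>(1+\delta_B)r_B\bigr)=\sum_B\PP(\xi\in E_B)=\alpha(u),
\]
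since equality in the second condition has probability zero.

For $s_0\in(0,1)$ we have
\[
\frac{1-s^2}{1-s_0^2}=(1+\delta_B)\Bigl(1-\delta_B\frac{1-s_0}{1+s_0}\Bigr)\in[1-\delta_B^2,\,1+\delta_B].
\]
Hence $W\le(1+\delta_B)^d\le1+Cd^2\Delta$, also for $d=2$. It remains to bound $\Pi$.

Let $r=\min_{B\subset J}r_B$. Then $r\ge t/2$ and $\Gb(r)\le\alpha(u)$. From $\Gb(y)=\EE[\Fb(y/(\beta\gamma_uU_1));U_1>0]$ we obtain
\begin{equation}\label{eq:om}
\Gb((1+h/8)r)\le\omega\Gb(r)\le\omega\alpha(u).
\end{equation}
For $i\notin J$ we have $r_{\{i\}}\ge(t-\mu-\log d)/b\ge(1+h/8)r$. Thus all $r_B\ge r$, and $\Pi\le d\alpha(u)$.

For distinct blocks $B,B'\subset J$ and $j\in B$, $j'\in B'$, Lemma \ref{le:geo} i) and \eqref{eq:kap} give
\[
|n_B-n_{B'}|\ge\bigl(\sqrt{2\kappa_{jj'}}-C\sqrt{\log d}\bigr)/\sqrt t\ge\sqrt{\kappa_{jj'}/t}\ge\sqrt h.
\]
So $|n_B+n_{B'}|\le\sqrt{4-h}\le2/(1+h/8)$. On $H_B\cap H_{B'}$ we have $(n_B+n_{B'})\cdot x>2r$. By \eqref{eq:om}, each such intersection has probability at most $\omega\alpha(u)$, and so has each $H_{\{i\}}$ with $i\notin J$. Since $\bigcup_{B\subset J}H_B\subset E$, Bonferroni's inequality yields $\Pi\le(1+d^2\omega)\alpha(u)$. This proves \eqref{eq:main}. Multiplying \eqref{eq:main} by $Z_S(u)/\alpha(u)$ and taking expectations bounds the second moment. \QED

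\proofof{Corollary \ref{co:S}}
The assumption means $\Delta\to0$, so i) follows from \eqref{eq:main}. For ii), note that $ht\ge(1-b)/\Delta$. In the definition of $\omega$ we thus have $y\to\infty$ and $hy/8\ge(1-b)/(16\beta\gamma_u\Delta)$. Iterating the assumption on $\Fb$ gives $\omega=O(e^{-c'/\Delta})=O(\Delta)$ for some $c'>0$. In iii), rapid variation means $\Fb(ay)/\Fb(y)\to0$ for all $a>1$, and so $\omega\to0$. \QED

Theorem \ref{th:H} rests on the following covering property, which does not involve $F$.

\begin{lem}\label{le:cover}
If $\eta<1$, then $\PP(x\in\mathcal H)\ge1/M$ for every $x\in E$.
\end{lem}

\begin{proof}
For a word $\bi$, with $v=v_\bi$ and $r=r_\bi$, let
\[
N_\bi=\sum_ip_i\exp\bigl(r(|v+a_i|-|v|)\bigr).
\]
We first show that
\begin{equation}\label{eq:N}
N_\bi\le d^{\vartheta},\qquad\vartheta=1/(1+|v|).
\end{equation}
Since $r\le r_0$, we have $p_ie^{r|a_i|}\le1$ for all $i$. This settles the case $v=0$. Otherwise let $\theta=v/|v|$. Since $r\le\rho(\theta)$, we have $\sum_ip_ie^{ra_i\cdot\theta}\le1$. Lemma \ref{le:A2} and H\"older's inequality now give
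\[
N_\bi\le\sum_i\bigl(p_ie^{r|a_i|}\bigr)^\vartheta\bigl(p_ie^{ra_i\cdot\theta}\bigr)^{1-\vartheta}\le d^\vartheta .
\]

Next let $p_\bi$ be the product of the $p_i$ over the letters of $\bi$, and let $\psi_\bi=p_\bi\exp(r_\bi|v_\bi|)$. Denote by $\pi(i\mid\bi)$ the probability that a reinforced step appends $i$. As $r_{\bi i}\le r_\bi$,
\begin{equation}\label{eq:step}
\psi_{\bi i}\le\psi_\bi\,N_\bi\,\pi(i\mid\bi).
\end{equation}
For a word $\bi$ of length $k\le n$, let $Q_l(\bi)$ be the probability of producing it by $l$ independent letters, with probabilities $\lambda_i/\sum_j\lambda_j=p_ie^{t_0}$, followed by $k-l$ reinforced steps. We claim that
\begin{equation}\label{eq:dom}
\psi_\bi\le\Gamma\sum_{l=0}^kQ_l(\bi).
\end{equation}
Let $v_j$ be the vector of the prefix of length $j$, and let $l\in\{0,\dots,k\}$ be the largest index with $K|v_l|\le l$. Then $r_0|v_l|\le lt_0$. So the value of $\psi$ at the prefix of length $l$ is at most the probability of this prefix under independent sampling. For $l\le j<k$ we have $1+|v_j|\ge|v_{j+1}|>(j+1)/K$. By \eqref{eq:N} and \eqref{eq:step},
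\[
\psi_\bi\le Q_l(\bi)\prod_{j=l}^{k-1}d^{K/(j+1)}\le d^{K(1+\log n)}Q_l(\bi)=\Gamma Q_l(\bi),
\]
which proves \eqref{eq:dom}.

Fix $x\in E$, and let $w_\bi$ be the product of the $w_i(x)$ over the letters of $\bi$. Since $L(x)>t$, we have $w_\bi\le p_\bi e^{v_\bi\cdot x}$. Hence
\begin{equation}\label{eq:miss}
x\notin H_\bi\quad\Longrightarrow\quad w_\bi\le\psi_\bi^{1-\eta}p_\bi^{\eta}\le\psi_\bi .
\end{equation}
Over the words of length $n$, the $\psi_\bi$ sum to at most $(n+1)\Gamma$ by \eqref{eq:dom}, and the $p_\bi$ sum to $e^{-nt_0}$. By H\"older's inequality, the words of length $n$ with $x\notin H_\bi$ have total $w$-weight at most $(n+1)\Gamma e^{-\eta nt_0}=1/2$.

Thus a word of $n$ independent letters with law $w(x)$ has a half-space containing $x$ with probability at least $1/2$. The half-space of the empty word does not contain $x$. So with probability at least $1/2$ this random word has a prefix in
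\[
\mathcal T=\{\bi\text{ of length less than }n:\ x\notin H_\bi,\ x\in H_{\bi i}\text{ for some }i\}.
\]
Therefore $\sum_{\bi\in\mathcal T}w_\bi\ge1/2$. By \eqref{eq:miss} and \eqref{eq:dom}, $\sum_{\bi\in\mathcal T}\sum_lQ_l(\bi)\ge1/(2\Gamma)$. In the construction of $\mathcal H$, each pair $(l,k)$ has probability at least $n^{-2}$ and each last letter has probability $1/d$. Hence $\PP(x\in\mathcal H)\ge1/(2dn^2\Gamma)$.
\end{proof}

\proofof{Theorem \ref{th:H}}
Let $q(x)=\PP(x\in\mathcal H)$. Given step A with $x\in E$, the variable $T$ is geometric, with mean $1/q(x)\le M$ and second moment at most $2/q(x)^2$. By Fubini's theorem,
\[
\EE Z_H(u)=\EE\int_{E\cap\mathcal H}\frac{\PP(\xi\in dx)}{q(x)}=\alpha(u).
\]
Every $H_\bi$ has probability at most $\Gb((1-\eta)r^*)$, because $r_\bi\ge r^*$. Hence
\[
\EE Z_H(u)^2\le\Gb((1-\eta)r^*)\,\EE\int_{E\cap\mathcal H}\frac{2\,\PP(\xi\in dx)}{q(x)^2}\le2M\,\Gb((1-\eta)r^*)\,\alpha(u).
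\]
Now \eqref{eq:H} follows from \eqref{eq:low}. \QED

\proofof{Corollary \ref{co:H}}
We have $t_0\ge t-\mu-\log d$ and $r_0\le t+\mu$. So for $t\ge C\log d$ we get $t_0\ge t/2$, $r_0\le2t$ and $K\le2$. Take $n=\lceil t^3\rceil$. Then $M=t^{O(\log d)}$ and $\eta=O(t^{-4}\log d\log t)$, so $\eta\le t^{-2}$ if $C$ is large. Let $\Pb$ be the standard normal tail. Its hazard rate is increasing and at most $y+1/y$ at $y>0$. Thus, for $y=r^*/(\beta\gamma_u)$, the ratio in \eqref{eq:H} is
\[
\Pb((1-\eta)y)/\Pb(y)\le e^{\eta(y^2+1)}=O(1).
\]
Hence $O(M/\ve^2)$ copies suffice, and each has expected cost $O(Mnd^2)$. \QED

\proofof{Proposition \ref{pr:MAK}}
Write $\kappa=\kappa_{12}$, $\sigma=1-\kappa/t$ and $\tau=\sqrt{1-\sigma^2}\sim\sqrt{2\kappa/t}$. Let $N$ be standard normal. By symmetry, $Z_{MAK}(u)$ has the law of $2z(N)$, where
\[
z(y)=\Pb\bigl(\max\{x(y),\,\tau y/(1-\sigma)\}\bigr),\qquad e^{x(y)}+e^{\sigma x(y)+\tau y}=u.
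\]
Fix $k>0$. Uniformly for $|y|\le k+2$ we have $x(y)=t+O(1)$ and $\tau y/(1-\sigma)=O(\sqrt t)$. So $z(y)=\Pb(x(y))$ for large $u$, and $w=e^{\sigma x(y)+\tau y}/u$ is of exact order $e^{-\kappa}$. Implicit differentiation gives $-x'(y)=\tau w/(1-w+\sigma w)\ge\tau w$. The normal hazard rate at $x$ exceeds $x$, and $\sqrt\kappa e^{-\kappa}$ decreases for $\kappa\ge1$. Hence, for some $c>0$,
\[
(\log z)'(y)\ge x(y)\tau w\ge c\sqrt{\kappa t}\,e^{-\kappa}\ge c\sqrt{(\log t)/2}\to\infty.
\]
It follows that $\EE[z(N);|N|\le k]\le z(k)=o(z(k+1))$. On the other hand, $\EE z(N)\ge z(k+1)\PP(k+1\le N\le k+2)$. So $\EE[z(N);|N|>k]\sim\EE z(N)$. By the Cauchy-Schwarz inequality,
\[
\liminf_{u\to\infty}\frac{\EE z(N)^2}{(\EE z(N))^2}\ge\frac1{\PP(|N|>k)}.
\]
Letting $k\to\infty$ completes the proof. \QED

\proofof{Theorem \ref{th:ETH}}
We encode a formula in the maximum of a Gaussian mixture, and then encode this maximum in $\alpha(u)$. Grouping variables as below is a standard device, see Lokshtanov et al.\ (2018). For the complexity of maximising kernel mixtures see also Lee et al.\ (2021).

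\emph{Step 1: a trigonometric polynomial.} Take a 3-SAT formula with $m$ variables and at most $8m^3$ clauses, where $m$ is large. Put $s=\lfloor\frac13\log_2m\rfloor$, $Q=2^s$ and $k=\lceil m/s\rceil$, so that $Q^2\le k$. Split the variables into $k$ groups of $s$, adding dummy variables if necessary. Label the assignments of each group by $v=0,\dots,Q-1$. The Fej\'er kernels
\[
\phi_v(y)=Q^{-2}\Bigl|\sum_{j=0}^{Q-1}e^{\mathrm ij(y-2\pi v/Q)}\Bigr|^2
\]
are non-negative, sum to $1$, and satisfy $\phi_v(2\pi v/Q)=1$. The moduli of the Fourier coefficients of each sum to $1$.

For $y\in\R^k$, give group $j$ the assignment $v$ with probability $\phi_v(y_j)$, independently over $j$. Let $P(y)$ be the expected number of violated clauses. If the formula is unsatisfiable, then $P\ge1$ everywhere. If it is satisfiable, then $P(y_0)=0$ for some $y_0\in[0,2\pi]^k$. A clause involves at most three groups, so
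\[
P(y)=\sum_\zeta c_\zeta e^{\mathrm i\zeta\cdot y},\qquad|\zeta|^2\le3k,\qquad\sum_\zeta|c_\zeta|\le8m^3Q^3.
\]
Let $\ve=e^{-2k}$ and let $\varphi$ be the standard normal density on $\R^k$. The real function
\[
\lambda(z)=1-\ve\sum_\zeta c_\zeta e^{|\zeta|^2/2}e^{\mathrm i\zeta\cdot z}
\]
takes values in $[1/2,3/2]$ for large $m$, and $\lambda*\varphi=1-\ve P$.

\emph{Step 2: a finite mixture.} Let $d=\lceil e^{12k}\rceil$. Draw $z_1,\dots,z_d$ independently and uniformly from the ball of radius $10\sqrt k$ about $0$ in $\R^k$. Its volume satisfies $1\le V\le(200\pi e)^{k/2}\le(2\pi)^{k/2}e^{3k}$. Put
\[
\lambda_i=\lambda(z_i),\qquad f(y)=\frac Vd\sum_{i=1}^d\lambda_i\varphi(y-z_i).
\]
For each $\zeta\in\R^k$, the variable $(V/d)\sum_j\lambda_je^{-\mathrm i\zeta\cdot z_j}$ has standard deviation at most $3V/(2\sqrt d)$. Fourier inversion therefore gives
\[
\EE\sup_y|f(y)-\EE f(y)|\le(2\pi)^{-k/2}\frac{3V}{2\sqrt d}\le\frac32e^{-3k}.
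\]
So with probability $1-o(1)$ the supremum is at most $\ve/10$, and we assume this from now on. As $\lambda>0$, we have $\EE f\le\lambda*\varphi=1-\ve P$. In the satisfiable case $|y_0|\le2\pi\sqrt k$, so Gaussian concentration gives
\[
\EE f(y_0)\ge1-\tfrac32\PP\bigl(\chi_k^2>3.7^2k\bigr)\ge1-\tfrac32e^{-3k}.
\]
Hence $\sup f\le1-0.9\ve$ in the unsatisfiable case, and $f(y_0)\ge1-0.2\ve$ in the satisfiable case.

\emph{Step 3: the risks.} Put $\tau=d^2$ and $\Lambda=(2\pi)^{k/2}d/V$. Define
\[
a(z)=\bigl(\sqrt{1-|z|^2/\tau},\ z/\sqrt\tau,\ 0,\dots,0\bigr)\in\R^d,\qquad a_i=a(z_i),\qquad u=e^\tau\Lambda(1-\ve/2).
\]
The unit vectors $a_i$ are the rows of $A_u$, and $d^2<\log u<2d^2$. Let $\theta$ be a unit vector whose coordinates $2,\dots,k+1$ form the vector $y/\sqrt\tau$. Then
\[
\tau a_i\cdot\theta=\tau-\tau|\theta-a_i|^2/2\le\tau-|y-z_i|^2/2,\qquad\text{so}\qquad L(\tau\theta)\le\tau+\log(\Lambda f(y)).
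\]
For $\theta=a(y_0)$ both inequalities are equalities up to $O(k^2/\tau)=o(\ve)$. Thus in the satisfiable case $L(\tau a(y_0))\ge t+\ve/4$. In the unsatisfiable case $L\le t-\ve/3$ on the sphere of radius $\tau$, and by convexity on the ball.

Changing the $a_i$, the $\lambda_i$ and $t$ by at most $d^{-3}$ changes $L-t$ on this ball by $O(1/d)=o(\ve)$. So the data may be rounded to $O(\log d)$ digits, and $A_u$ may be made non-singular. Since $L$ is $1$-Lipschitz, we then have $r^*\le\tau$ in the satisfiable case and $r^*\ge\tau+\ve/4$ otherwise.

In the first case \eqref{eq:low} gives $\alpha(u)\ge\Pb(\tau)$. In the second case we use Chernoff's bound $\PP(\chi_d^2\ge r^2)\le(er^2/d)^{d/2}e^{-r^2/2}$ with $r=\tau+\ve/4$. As $\tau\ve\ge d^{11/6}$, it gives
\[
\alpha(u)\le\Pb(\tau)\exp\bigl(-\tau\ve/4+O(d\log d)\bigr)\le8^{-d}\,\Pb(\tau).
\]
An approximation within a factor $2^d$ thus decides satisfiability. The construction takes time $d^{O(1)}$, and $\log d=O(m/\log m)$. Hence $\log d\,\log\log d=O(m)$, and an algorithm as in the theorem would decide 3-SAT in time $2^{o(m)}$ with error probability at most $1/4+o(1)$. \QED

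\appendix
\section{Appendix}

\begin{lem}\label{le:A1}
Let $s\le z$, $0\le w\le\min(1,e^{-z})$ and $q=|s|/\max(1,z)$. Then $w(e^s-1-s)\le\min(q,q^2)$.
\end{lem}
\begin{proof}
If $z\le1$, use $e^s-1-s\le\max(1,e^s)\min(|s|,s^2)$ and $w\max(1,e^s)\le1$. Let $z>1$. The function $(e^s-1-s)/s^2=\int_0^1(1-y)e^{sy}\,dy$ is increasing, so $w(e^s-1-s)\le e^{-z}s^2e^z/z^2=q^2$. If $q>1$, then $s<0$, and $w(e^s-1-s)\le e^{-z}|s|\le q$.
\end{proof}

\begin{lem}\label{le:A2}
Let $v\ne0$, $|a|\le1$, $\theta=v/|v|$ and $\vartheta=1/(1+|v|)$. Then $|v+a|-|v|\le\vartheta|a|+(1-\vartheta)\,a\cdot\theta$.
\end{lem}
\begin{proof}
With $s=|v|+|a|$ and $y=|v|(|a|-a\cdot\theta)\ge0$ we have $|v+a|=\sqrt{s^2-2y}\le s-y/s$. The claim follows from $|v|/s\ge1-\vartheta$.
\end{proof}

\end{document}
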